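# A short proof of the reduction from subset to rooted connectivity augmentation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In **Subset $k$-Connectivity Augmentation** we are given a directed or undirected graph $G=(V,E)$ with edge or node costs, a set $T$ of terminals, and a spanning subgraph $J$ of cost zero. For all distinct $u,v\in T$, the graph $J$ has $k$ internally disjoint $u$–$v$ paths. We must buy a cheapest edge set $F$ such that $J+F$ has $k+1$ such paths for every pair. The **rooted** problem concerns only the pairs $(u,s)$, for one root $s\in T$.

With node costs we pay for the ends of the bought edges. The ends of edges of $J$ are free, and we may assume that terminals are free. With **0,1 costs**, any edge may be added at cost one. All instances are assumed feasible, and logarithms inside $O(\cdot)$ are taken to be at least one. Put
$$t=|T|,\qquad d=t-k,\qquad \mu=t/d,$$
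and let $b=1$ for undirected graphs and $b=2$ for directed graphs.

**Theorem.** *Suppose the rooted problem has approximation ratio $\rho=\rho(k,t)$, and let $t>k$. For directed and undirected graphs, and for edge and node costs, the subset problem has the ratios*

* **(i)** $b(\rho+k)+9\mu^2$;
* **(ii)** $\rho\cdot O(\mu\log\min\{k,d\})$, *which holds also for 0,1 costs.*

*For edge costs, if $\rho$ is relative to the standard LP, then so are both ratios.*

**Previous work.** This is Theorem 1.1 of Nutov [10], except that the last term of (i) is $O(\mu^2\log\mu)$ there. It extends results of Kortsarz and Nutov [7] for $T=V$ and of Laekhanukit [8] for $t\ge 2k$. I know of no proof other than that of [10], whose last phase recurs in [11]. The recent constant ratios of Belgi and Nutov [1] concern the case $T=V$.

**What is new.**

1. *A simpler proof* (Sections 2–5). The main observation is that a well-chosen terminal pair repairs a whole rectangle of pairs (Lemma 2). Its three-line proof replaces the degree bound for the hypergraph of cores, Lovász's rounding theorem and the edge selection of [10]. It also removes the logarithm from (i). We need no abstract biset families, no computation of cores or halos, and no recurrence analysis. The only external tools are Menger's theorem and network flows.

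2. *A proof of (ii) when $d=k^{o(1)}$* (Section 6). The last phase of [10] uses $O(\mu\log\mu)$ stars. That argument therefore gives $\rho\cdot O(\mu\log k)$, as stated in its abstract, but not the sharper bound stated in its Theorem 1.1. The appendix shows that stars alone cannot give the sharper bound. Section 6 is needed only for this range.

**Borrowed ideas.** Lemma 1 is standard uncrossing [3, 5]. The extra root in Section 4 is due to Khuller and Raghavachari [6]. Lemma 3 condenses the counting arguments of [7, 10]. Lemma 2 is an elementary substitute for the Frank–Jordán min–max theorem [3]; compare the intervals of [12]. Section 6.2 adapts doubling from [2, 11] and padding from hardness reductions such as [9]. Everything needed for the theorem is proved below.

## 2. Cuts and calls

From now on $J$ is the current graph: whatever we buy joins $J$ and becomes free. An undirected edge is read as two opposite arcs.

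### Cuts

A *cut* is a pair $X=(X_1,X_2)$ of disjoint node sets. Its *middle* is $V\setminus(X_1\cup X_2)$. An edge *crosses* $X$ if it goes from $X_1$ to $X_2$. The *value* $f(X)$ is the number of middle nodes plus the number of crossing edges of $J$.

The *near side* of $X$ is $A(X)=X_1\cap T$, and its *far side* is $B(X)=X_2\cap T$. The cut *separates* the pairs in $A(X)\times B(X)$. By Menger's theorem, the maximum number of internally disjoint $u$–$v$ paths is the minimum value of a cut separating $(u,v)$.

So a cut with two nonempty sides has value at least $k$. Call it *tight* if its value is $k$, and call the pairs that it separates *deficient*. A purchase destroys the tight cuts that it crosses and creates none. It *repairs* a deficient pair if it destroys all tight cuts separating that pair.

Unless a cut is specified, a "side" is a side of a currently tight cut. Reversing all edges exchanges near and far sides. In an undirected graph the two families of sides coincide.

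Define the meet and the join by
$$X\wedge Y=(X_1\cap Y_1,\;X_2\cup Y_2),\qquad X\vee Y=(X_1\cup Y_1,\;X_2\cap Y_2).$$
Write $X\le Y$, and say that $X$ is *below* $Y$, if $X\vee Y=Y$. Checking each node and edge separately gives
$$f(X\wedge Y)+f(X\vee Y)\le f(X)+f(Y).\tag{1}$$
Counting the terminals in the middle gives
$$f(X)\le k\quad\Longrightarrow\quad |A(X)|+|B(X)|\ge d.\tag{2}$$

**Lemma 1.**

* **(a)** *The join of any tight cuts whose near sides have a common terminal has value at most $k$.*
* **(b)** *Let $X,Y$ be tight cuts whose near sides meet. If their far sides meet, or if $|A(X)\cup A(Y)|<d$, then $X\wedge Y$ and $X\vee Y$ are tight.*

*Proof.* (a) Join the cuts one at a time. The meet of the next cut with the join so far has two nonempty sides, so its value is at least $k$. Apply (1).

(b) The far side of the join is nonempty: by assumption in the first case, and by (a) and (2) in the second. So the meet and the join both have value at least $k$, and (1) forces equality. ∎

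Hence the tight cuts separating a deficient pair $(u,v)$ have a least member $X^{uv}$ and a greatest member $Y^{uv}$. One maximum flow finds both. Put
$$A_{uv}=A(X^{uv}),\qquad B_{uv}=B(Y^{uv}).$$
Every near side contains some $A_{uv}$. We can therefore test in polynomial time whether a set meets all near sides, or all near sides up to a given size.

### Calls

The standard LP asks for a cheapest weighting $x\ge0$ of the purchasable edges such that the edges crossing each tight cut have total weight at least one. Let opt be the optimum of the original instance, or its LP optimum when we prove the LP statement. We buy edges by two kinds of calls.

A **pair call** repairs one pair by a minimum-cost flow of value $k+1$. Every solution, even a fractional one, supports such a flow together with $J$. By integrality of flows, the call costs at most opt.

A **rooted call** runs the given algorithm on a rooted instance with these properties:

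* It has parameter $k$ and at most $t$ terminals. (Dummy terminals, each joined to the root by $k+1$ free paths, make the number exactly $t$.)
* Its purchasable edges are edges of $G$.
* Every solution of the original instance solves it.

Such a call costs at most $\rho\cdot\mathrm{opt}$. To see this for the LP, let $K$ be the set of purchasable edges crossing a tight cut of the rooted instance. Buying all edges outside $K$ does not solve that instance, so it does not solve the original one. Thus $K$ contains all purchasable edges crossing some originally tight cut, and every original LP solution has $x(K)\ge1$.

The simplest rooted call is the **star call into $s\in T$**, which repairs all deficient pairs $(u,s)$. It destroys every tight cut with $s$ in its far side. A star call *out of* $s$ is defined by reversal. Star calls use $G$ itself, so they are available for 0,1 costs.

When we show that some pair call or star call achieves a testable goal, the algorithm tries all candidates and buys only one that succeeds.

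## 3. Two lemmas

**Lemma 2 (rectangles).** *If there is a deficient pair, then there is one, $(u,v)$, such that all pairs in $A_{uv}\times B_{uv}$ are deficient and repairing $(u,v)$ repairs them all.*

*Proof.* Choose $(u,v)$ so that the family of tight cuts separating it is maximal under inclusion. Let $(u',v')\in A_{uv}\times B_{uv}$. Every tight cut separating $(u,v)$ separates $(u',v')$, and by maximality no other tight cut does. ∎

**Corollary.** *Let $\alpha,\beta\ge0$ be weights on $T$ with $\alpha(A)\ge1$ for every near side $A$ and $\beta(B)\ge 1$ for every far side $B$. Then at most $\alpha(T)\beta(T)$ pair calls repair all pairs.*

*Proof.* Give the pair $(u,v)$ weight $\alpha(u)\beta(v)$. The total weight is at most $\alpha(T)\beta(T)$. While deficient pairs remain, Lemma 2 gives a pair call that repairs weight at least one. ∎

Call a side *small* if it has at most $d/2$ terminals. A *transversal* is a set of terminals that meets every small near side. "Minimal" means minimal under inclusion.

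**Lemma 3.** *Let $Z$ be a minimal transversal with $|Z|>\mu$.*

* **(a)** *After a suitable pair call, a proper subset of $Z$ is a transversal.*
* **(b)** *After a suitable star call, every minimal transversal $Z'\subseteq Z$ satisfies $|Z\setminus Z'|\ge\frac12(|Z|/\mu-1)$.*

*Proof.* Call a tight cut *private to* $z\in Z$ if its near side is small and meets $Z$ exactly in $z$. By minimality, every $z$ has a private cut. Cuts private to different elements have disjoint near sides. Otherwise the union of these sides would have fewer than $d$ terminals, and by Lemma 1(b) their intersection would be a small near side missing $Z$.

Let $A_z$ and $B_z$ be the sides of the join of all cuts private to $z$. The sets $A_z$ are disjoint, and $|A_z|+|B_z|\ge d$ by Lemma 1(a) and (2). Hence
$$\sum_{z\in Z}|B_z|\ge d|Z|-t.$$
So some terminal $s$ lies in at least $|Z|/\mu-1>0$ of the sets $B_z$. Call $z$ *good* if $s\in B_z$.

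(a) For a good $z$, the pair call $(z,s)$ destroys all cuts private to $z$. Then $Z\setminus\{z\}$ is a transversal.

(b) The star call into $s$ destroys the private cuts of all good elements. Now choose, for each good $z\in Z'$, a cut that is private to $z$ with respect to $Z'$. As above, the near sides of these cuts are disjoint. Each contains an element of $Z\setminus Z'$, since otherwise the cut would have been destroyed. So $Z'$ has at most $|Z\setminus Z'|$ good elements, and $Z$ has at most $2|Z\setminus Z'|$. ∎

## 4. Proof of (i)

Choose a set $R$ of $k+1$ terminals. Temporarily add a root $s$ with a free edge from each node of $R$, and make a rooted call for the pairs $(u,s)$ with $u\in T\setminus R$.

This call is valid. Indeed, let $X$ separate $(u,s)$. If $X_2$ misses $R$, then each node of $R$ contributes one to $f(X)$, so $f(X)\ge k+1$. Otherwise $X$ separates two terminals of $T$. Its value is then at least $k$, and at least $k+1$ once any solution is added.

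A tight cut whose near side misses $R$ keeps value $k$ when $s$ is put in $X_2$, so the call destroys it. Thus $R$ is now a transversal. By Lemma 3(a), at most $k$ pair calls produce a transversal $Z$ with $|Z|\le\mu$.

Let $\alpha$ be $1$ on $Z$ and $2/d$ on the other terminals. Every near side has weight at least one, and $\alpha(T)\le3\mu$.

In an undirected graph take $\beta=\alpha$. In a directed graph obtain $\beta$ by repeating these steps in the reverse graph. The Corollary finishes with at most $9\mu^2$ pair calls. The total cost is at most $(b(\rho+k)+9\mu^2)\,\mathrm{opt}$. ∎

## 5. Proof of (ii)

This section uses only star calls and pair calls, so it applies to 0,1 costs as well.

**Step 1: find a transversal of size at most $\min\{t,k^2+1\}$.** If $t\le k^2$, take $T$. Otherwise choose a set $R$ of $k+1$ terminals, and consider the tight cuts whose near sides miss $R$. Since $|T\setminus R|<d$, Lemma 1(b) shows that the maximal ones have disjoint near sides. So there are at most $t$ maximal ones.

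Each has at most $k$ middle nodes, and $tk^2<t^2$. Hence some terminals $p,p'$ lie together in none of these middles. At most two maximal cuts have $p$ or $p'$ in the near side, and all the others have $p$ or $p'$ in the far side.

Thus at most four terminals meet the far sides of all the maximal cuts, and so of all cuts below them. Star calls into these terminals make $R$ a transversal. We find them by trying all quadruples.

**Step 2: eliminate the small sides.** Keep a minimal transversal $Z$. While $|Z|>2\mu$, Lemma 3(b) multiplies $|Z|$ by at most $1-1/(4\mu)$ with one star call. Initially $|Z|/\mu\le\min\{d,k^2+1\}$, so this takes $O(\mu\log\min\{k,d\})$ calls.

Then make a star call out of each of the at most $2\mu$ remaining elements of $Z$. No small near side survives. Repeat Steps 1 and 2 in the reverse graph. Now every side has more than $d/2$ terminals.

**Step 3: finish.** If $t\ge2k$, then $\mu\le2$, and the Corollary with $\alpha=\beta=2/d$ finishes with at most 16 pair calls.

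Suppose $t<2k$. There are at most $t^2$ sets $A_{uv}$, and each contains more than a $1/(2\mu)$ fraction of $T$. By averaging, some terminal lies in at least that fraction of the sets not yet hit. So $O(\mu\log t)=O(\mu\log k)$ greedily chosen terminals hit them all. Star calls out of these terminals destroy every tight cut.

This proves the ratio $\rho\cdot O(\mu\log k)$ in all cases, and it proves (ii) whenever $d\ge\sqrt k$. For smaller $d$ we replace Step 3 by the proposition below.

## 6. A sharper last step

**Proposition.** *If $t<2k$ and every side has more than $d/2$ terminals, then all pairs can be repaired at cost $O(\rho\mu)\cdot\mathrm{opt}$.*

### 6.1 Proof for 0,1 costs

Repeatedly add the edge that repairs the most pairs. Let $\Phi$ be the current number of deficient pairs. Fix an optimal LP solution $x$ of the original instance, and let $\sigma\le2\,\mathrm{opt}$ be its total weight on arcs.

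Draw two arcs independently from the distribution $x/\sigma$. Let $p$ be the tail of the first and $q$ the head of the second. For a deficient pair $(u,v)$, with probability at least $1/\sigma^2$ the first arc crosses $X^{uv}$ and the second crosses $Y^{uv}$. In that event $pq$ crosses every cut between $X^{uv}$ and $Y^{uv}$, and so repairs $(u,v)$.

Hence some edge repairs at least $\Phi/\sigma^2$ pairs. By Lemma 2, some edge repairs at least $d^2/4$ pairs. The best edge therefore repairs at least the geometric mean $d\sqrt\Phi/(2\sigma)$, which lowers $\sqrt\Phi$ by at least $d/(4\sigma)$. Since $\sqrt\Phi\le t$, we add at most $4\sigma\mu\le8\mu\cdot\mathrm{opt}$ edges. ∎

*Remark.* Forbidding parallel edges costs at most a factor of two. If $pq\in J$ in the event above, then $(p,q)=(u,v)$, since otherwise moving $p$ or $q$ to the middle contradicts the extremality of $X^{uv}$ or $Y^{uv}$. An adjacent deficient pair can be repaired by two edges. Indeed, feasibility now gives $|V|\ge k+2$, so either its $k$ paths miss a node, or one of them has two inner nodes and can be split into two paths.

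### 6.2 Proof for edge and node costs

We prove the following.

**Claim.** *If every side has at least $a$ terminals, where $0<a\le t$, then after $O(t/a)$ rooted calls every far side has at least $2a$ terminals.*

Apply the Claim to the graph and to its reverse for $a=d/2,d,2d,\dots$, until $a>t$. No tight cut remains, and the total number of calls is $O(t/d)$. This gives the Proposition.

**Grouping the cuts.** Subdivide every edge of $J$ that joins two terminals by a free node. This does not change the solutions. Call a tight cut *light* if its far side has fewer than $2a$ terminals and no edge of $J$ crosses it. It suffices to destroy the light cuts: moving a nonterminal end of a crossing edge to the middle preserves tightness and both sides, and creates no new crossing edge.

By Lemma 1(b), the join of light cuts separating a common pair is light. Let $Y^1,\dots,Y^m$ be the maximal light cuts. Each light cut $X$ is below exactly one of them. Indeed, if $X\le Y^i,Y^j$, then $B(Y^i)$ and $B(Y^j)$ are subsets of $B(X)$ of size at least $a$, so they meet. The near sides share $A(X)$. So $Y^i\vee Y^j$ is light, and $i=j$.

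Let $P_i$ be the set of pairs separated by light cuts below $Y^i$, and let $W_i$ be the set of terminals occurring in $P_i$. The light cuts separating a given pair $(u,v)$ are all below their join, and so below the same $Y^i$. Hence the sets $P_i$ are disjoint. That join is the minimum node cut closest to $v$, so all $Y^i$, $P_i$ and $W_i$ can be computed by maximum flows.

Each terminal of $W_i$ occurs in at least $a$ pairs of $P_i$. Therefore
$$\sum_i|W_i|\le\frac2a\sum_i|P_i|\le\frac{2t^2}{a}\le\frac{4kt}{a}.$$
Fix $v_i\in B(Y^i)$. For each of the $O(t/a)$ indices with $|W_i|>k/3$, a star call into $v_i$ destroys all light cuts below $Y^i$. Pack the other indices greedily into $O(t/a)$ batches, each with $\sum|W_i|\le k/3$. It remains to handle one batch with one rooted call. From now on $i$ ranges over that batch.

**The demands of a batch.** The set $D=T\setminus\bigcup_i W_i$ lies in the middle of every light cut of the batch. Delete $D$ for this call. Each of these cuts then has $\ell=k-|D|$ middle nodes.

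Let $N_i$ consist of $v_i$ and the $\ell$ middle nodes of $Y^i$. Let $U_u$ consist of $u$ and its out-neighbours in $J-D$. For $u\in A(Y^i)$, the *demand* $(i,u)$ asks for $\ell+1$ node-disjoint paths from $U_u$ to $N_i$. A single node counts as a path. We need three facts.

1. *$J-D$ has $\ell$ such paths, avoiding $u$ and $v_i$.* Each of the $k$ internally disjoint $u$–$v_i$ paths in $J$ contains exactly one middle node of $Y^i$. Keep the $\ell$ paths that avoid $D$, and take each from its second node to its middle node.

2. *Every solution $F$ meets every demand.* Otherwise, by Menger's theorem, $\ell$ nodes meet all $U_u$–$N_i$ paths in $J+F-D$. By Fact 1 they include neither $u$ nor $v_i$. Together with $D$ they form $k$ nodes separating $u$ from $v_i$ in $J+F$, a contradiction.

3. *If $F$ meets every demand, it crosses every light cut $X\le Y^i$.* Take $u\in A(X)$. Then $U_u$ misses $X_2$ and $N_i$ misses $X_1$. If $F$ did not cross $X$, every $U_u$–$N_i$ path would use one of the $\ell$ middle nodes of $X$.

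**One rooted instance.** Let $N=\bigcup_i N_i$, and let $h\le k/3$ be the number of demands. Before the deletion, the middle of $Y^i$ contained $T\setminus W_i$, so it has at most $k-t+|W_i|<|W_i|$ nonterminals. The terminals of $N$ lie in $\bigcup_i W_i$. Hence $|N|\le2k/3$. Repeat a demand until $h+|N|=k+1$.

Add the following free nodes and edges:

* a root $s$;
* for each $w\in N$, a node $w'$ with edges $ww'$ and $w's$;
* for each demand $(i,u)$, a node $z$ with edges to $s$, to all other demand nodes, to $w'$ for every $w\in N\setminus N_i$, and to all of $U_u$.

The terminals of this instance are $s$ and the demand nodes, so there are $h+1\le t$ of them. Exactly $k+1$ edges enter $s$.

Let $z$ be the node of demand $(i,u)$. It has $k-\ell$ paths of length at most two to $s$. Disjoint $U_u$–$N_i$ paths extend to equally many further paths. So $z$ has $k$ internally disjoint paths to $s$ by Fact 1, and $k+1$ once any solution is added, by Fact 2. The instance is thus a valid rooted call.

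After the call, the $k+1$ paths from $z$ use all edges into $s$. Every new node other than $z$ and $s$ is therefore the last inner node of one path, and lies on no other. For $w\in N_i$ there is no edge $zw'$, so the path through $w'$ runs from $U_u$ to $w$ through old nodes only. These $\ell+1$ paths meet the demand.

By Fact 3, the call destroys all light cuts of the batch. This proves the Claim and the Proposition, and completes the proof of the Theorem. ∎

## Appendix: stars alone do not give (ii)

This example is not used in the proof. Theorem 2.6 in the arXiv version of [10] implies that adding $O(\mu\log d)$ suitable stars on $T$ always makes $T$ $(k+1)$-connected. This is false.

Let $d$ be a power of two, let $T=\mathbb F_{2d}^{\,n}$, and put $k=t-d$. Split every affine line $L$ into two halves of size $d$. Add $d$ new nodes adjacent to all points of $L$. Join any two points in the same half by $k$ new paths of length two.

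Let $u,v$ lie in opposite halves of $L$. They are joined by $d$ paths through the $d$ nodes added for $L$. They are also joined by one path through each terminal $w\notin L$, using the nodes added for the lines $uw$ and $wv$. These $d+(t-2d)=k$ paths can be chosen internally disjoint, so $T$ is $k$-connected.

The set $T\setminus L$ and the $d$ nodes added for $L$ form $k$ nodes that separate the two halves. Hence some star must have its centre on $L$, for every line $L$.

The density Hales–Jewett theorem [4] says that, for a fixed alphabet $\Sigma$, a subset of $\Sigma^n$ with no combinatorial line has $o(|\Sigma|^n)$ elements. Combinatorial lines are affine lines. So, for fixed $d$ and $n\to\infty$, we need $(1-o(1))t=(1-o(1))\mu d$ stars, which is not $O(\mu\log d)$.
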